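\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Two-dimensional quasi-monomial actions]
{An elementary proof of the rationality criteria for
two-dimensional quasi-monomial actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hoshi and Kitayama determined when the fixed field of a two-dimensional
quasi-monomial action with coefficients in the base field $k$ is rational.
We give a short proof of all their criteria. It uses Hilbert's Theorem 90
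and projection from a point of a quadric, and it does not assume the known
results on algebraic tori, purely quasi-monomial actions or conic bundles.
Their supplementary assertion that non-rationality forces $\Br(k)\neq 0$
is false in one case. We give a counterexample and a correction for that
case, and prove the assertion in all the others.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{seInt}

Let $K/k$ be a finite field extension and $L=K(x,y)$ be the rational function
field in two variables. A finitely generated extension of $k$ is
{\it $k$-rational} if it is purely transcendental, and {\it $k$-unirational}
if it embeds over $k$ in a $k$-rational field.

\begin{definition}[{Hoshi, Kang and Kitayama \cite[Definition 1.1]{HKK}}]
A finite group $G$ of $k$-automorphisms of $L$ acts {\it quasi-monomially}
if it preserves $K$, if $K^G=k$, and if each $g\in G$ satisfies
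\[
g(x)=c_1(g)\,x^{a_{11}}y^{a_{21}},\qquad g(y)=c_2(g)\,x^{a_{12}}y^{a_{22}}
\]
with $c_j(g)\in K^\times$ and $[a_{ij}]\in GL_2(\bZ)$.
The action is {\it purely quasi-monomial} if all $c_j(g)$ equal $1$.
\end{definition}

As in \cite{HK}, we take $g\mapsto[a_{ij}]$ to be injective and regard $G$ as
a subgroup of $GL_2(\bZ)$. We write $H$ for the kernel of the action of $G$ on
$K$, so that ${\rm Gal}(K/k)=G/H$. Three cases of the rationality problem for
$L^G$ were settled before \cite{HK}.

\begin{theorem}[{Voskresenskii \cite{Vo}}]\label{thV}
A purely quasi-monomial action with $H=\{1\}$ has a $k$-rational fixed field.
\end{theorem}

\begin{theorem}[{Hajja \cite{Ha}}]
A quasi-monomial action with $H=G$ has a $k$-rational fixed field.
\end{theorem}

\begin{theorem}[{Hoshi, Kang and Kitayama \cite{HKK}}]\label{thHKK}
A purely quasi-monomial action has a $k$-rational fixed field unless
${\rm char}\,k\neq2$ and $(G,H)\simeq(C_4,C_2)$ or $(D_4,C_2)$.
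In these two cases one Hilbert symbol decides rationality.
\end{theorem}

Hoshi and Kitayama \cite{HK} treated all actions with $c_j(g)\in k^\times$.
Our aim is a simpler proof of their theorem. Put
\[
\lambda=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\quad
\tau=\begin{bmatrix}0&1\\1&0\end{bmatrix},\quad
\sigma=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\quad
\rho=\begin{bmatrix}1&-1\\1&0\end{bmatrix},
\]
so that $\sigma^2=\rho^3=-I$ and $\lambda=\tau\sigma$.
Up to conjugacy, the non-trivial finite subgroups of $GL_2(\bZ)$ are the twelve
groups of Table \ref{tab1}, numbered as in \cite{HK}. The notation $g:(u,v)$
means $g(x)=u$, $g(y)=v$. The letters $a,b,c,d$ denote elements of $k^\times$,
and $\ep,\ep_1,\ep_2$ denote signs. We write $(a,b)_{n,k}$ for the norm residue
symbol of degree $n$, and $\omega$ for a primitive cube root of unity.

\begin{table}[ht]
\caption{Normal forms. In (7), $\ep_1=1$ unless $\lambda\in H$, and
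$\ep_2=1$ unless $-\lambda\in H$.}\label{tab1}
\small\renewcommand{\arraystretch}{1.15}
\begin{tabular}{r|l|l}
 & $G$ & action on $(x,y)$\\\hline
(1) & $C_2^{(1)}=\la-I\ra$ & $-I:(b/x,c/y)$\\
(2) & $C_2^{(2)}=\la\lambda\ra$ & $\lambda:(x,b/y)$\\
(3) & $C_2^{(3)}=\la\tau\ra$ & $\tau:(y,x)$\\
(4) & $C_3=\la\rho^2\ra$ & $\rho^2:(y,c/(xy))$\\
(5) & $C_4=\la\sigma\ra$ & $\sigma:(y,c/x)$\\
(6) & $C_6=\la\rho\ra$ & $\rho:(xy,1/x)$\\
(7) & $V_4^{(1)}=\la\lambda,-I\ra$ &
 $\lambda:(\ep_1x,\ep_2d/y)$,\quad $-I:(c/x,d/y)$\\
(8) & $V_4^{(2)}=\la\tau,-I\ra$ & $\tau:(y,x)$,\quad $-I:(c/x,c/y)$\\
(9) & $S_3^{(1)}=\la\rho^2,\tau\ra$ &
 $\rho^2:(y,c/(xy))$,\quad $\tau:(y,x)$\\
(10) & $S_3^{(2)}=\la\rho^2,-\tau\ra$ &
 $\rho^2:(y,1/(xy))$,\quad $-\tau:(1/y,1/x)$\\
(11) & $D_4=\la\sigma,\tau\ra$ & $\sigma:(y,c/x)$,\quad $\tau:(\ep y,\ep x)$\\
(12) & $D_6=\la\rho,\tau\ra$ & $\rho:(xy,1/x)$,\quad $\tau:(y,x)$
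\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The symbols, for all proper normal subgroups $H$.}\label{tab2}
\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
case & $H$ & symbols\\\hline
(1) & $\{1\}$ & $(a,b)_{2,k}$, $(a,c)_{2,k}$\\
(2) & $\{1\}$ & $(a,b)_{2,k}$\\
(4) & $\{1\}$ & $(\alpha,c)_{3,k(\omega)}$\\
(5)(I) & $\{1\}$ & $(\alpha^2,c)_{2,k(\alpha^2)}$\\
(5)(II) & $\la-I\ra$ & $(a,c)_{2,k}$, $(a,-c)_{2,k}$\\
(7)(I) & $\{1\}$ & $(a,d)_{2,k}$, $(b,c)_{2,k}$\\
(7)(II) & $\la-I\ra$ & $(a,d)_{2,k(\sqrt{cd})}$\\
(7)(III) & $\la\lambda\ra$ & $(a,c)_{2,k}$ if $\ep_1=1$;
 $(a,-c)_{2,k(\sqrt{ad})}$ if $\ep_1=-1$\\
(7)(IV) & $\la-\lambda\ra$ & $(a,d)_{2,k}$ if $\ep_2=1$;
 $(a,-d)_{2,k(\sqrt{ac})}$ if $\ep_2=-1$\\
(8)(I) & $\{1\}$ & $(b,c)_{2,k(\sqrt a)}$\\
(8)(II) & $\la\tau\ra$, $\la-\tau\ra$, $\la-I\ra$ & none\\
(9)(I) & $\{1\}$ & $(\alpha,c)_{3,k(\alpha,\omega)}$\\
(9)(II) & $\la\rho^2\ra$ & none\\
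(11)(I) & $\{1\}$ & $(\alpha^2,c)_{2,k(\alpha^2)}$ if $\ep=1$;\\
 & & $(\alpha^2,-\beta^2c)_{2,k(\alpha^2)}$ if $\ep=-1$\\
(11)(II) & $\la-I\ra$ & $(a,\ep c)_{2,k}$, $(a,-\ep bc)_{2,k}$\\
(11)(III) & $\la-I,\tau\ra$ & $(a,\ep c)_{2,k}$\\
(11)(IV) & $\la-I,\lambda\ra$, $\la\sigma\ra$ & none\\
(3), (6), (10), (12) & any & none
\end{tabular}
\end{table}

\begin{theorem}[{cf.\ Hoshi and Kitayama \cite[Theorem 1.6]{HK}}]\label{thmain}
Suppose that ${\rm char}\,k\neq2,3$. Let one of the twelve groups $G$ act
quasi-monomially on $L=K(x,y)$, with all $c_j(g)\in k^\times$ and $H\neq G$.
After rescaling $x$ and $y$, the action is as in Table \ref{tab1}.
In the cases listed in Table \ref{tab2}, generators of $K$ can be chosen
as follows.
\begin{itemize}
\item If $[K:k]=2$, then $K=k(\sqrt a)$.
\item In {\rm (7)(I), (8)(I), (11)(II)}, $K=k(\sqrt a,\sqrt b)$.
In the respective pairs $(\lambda,-\lambda)$, $(\tau,-I)$, $(\sigma,\tau)$,
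the first element negates $\sqrt a$ and fixes $\sqrt b$, and the second does
the opposite.
\item In {\rm (5)(I), (11)(I)}, $K=k(\alpha,\beta)$ with
$\sigma:\alpha\mapsto\beta\mapsto-\alpha$, and $k(\alpha^2)$ is the quadratic
subfield fixed by $G\cap V_4^{(1)}$. In {\rm (11)(I)}, $\tau$ exchanges
$\alpha$ and $\beta$.
\item In {\rm (4), (9)(I)}, put $F=K^{\la\rho^2\ra}$. Then
$K(\omega)=F(\omega,\sqrt[3]\alpha)$ with $F(\omega)=k(\alpha,\omega)$ and
$\rho^2(\sqrt[3]\alpha)=\omega\sqrt[3]\alpha$.
\end{itemize}
The field $L^G$ is $k$-rational if and only if all the corresponding symbols
in Table \ref{tab2} vanish.

If $L^G$ is not $k$-rational, then it is not $k$-unirational, $k$ is infinite,
and $\Br(k)\neq0$, except that in {\rm (9)(I)} the last conclusion is
$\Br(F)\neq0$.
\end{theorem}

\begin{remark}
(1) The statement differs from that of \cite{HK} only in its final exception.
There $\Br(k)\neq0$ is asserted in (9)(I) as well.
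Example \ref{ex} shows that this is false, so the exception is necessary.

(2) The proof in \cite{HK} takes the groups one at a time. It relies on
Theorems \ref{thV} and \ref{thHKK}, a criterion for conic bundles \cite{HKO},
Severi--Brauer varieties and four quoted transcendence bases, and it branches
according to the position of $\omega$. We assume none of these results.
Every case without symbols is reduced to an action by changes of sign.
The quadratic symbols come from conics and quadric surfaces, and the cubic
symbols come from one norm equation. The five groups containing $\rho^2$ are
handled together, and $\omega$ is needed only to rewrite the norm equation
as a symbol.

(3) Several ingredients are borrowed. The invariants $X,Y$ of Section
\ref{ss34} are those of Hashimoto, Hoshi and Rikuna \cite{HHR}. Their use for
$C_4$ and $D_4$ follows \cite{HKK,HK}, and rescaling by a solution of a norm
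equation follows \cite{HK}. The passage to a quadratic extension in Section
\ref{ss32} was suggested by a referee of \cite{HK}; it is the usual description
of a form of $\mathbb{P}^1\times\mathbb{P}^1$ by conics
(see \cite[Section 7]{SV}). The quadric model in Section \ref{ss35} occurs,
up to scaling, in Iskovskikh \cite[1.7]{Is}. The functions $u,v$ there and the
identities \eqref{eqM} are due to Masuda \cite{Ma}; see also Hoshi and Kang
\cite[Theorem 2.2]{HoK}. We derive them by hand from a linear system.

(4) By the equivariant minimal model program, Trepalin \cite{Tr} proved in
characteristic $0$ that finite quotients of del Pezzo surfaces of degree at
least $5$ with a $k$-point are $k$-rational. The surfaces relevant here need
not have a $k$-point, and we do not use this result.
\end{remark}

Section \ref{sePre} contains three classical lemmas, with proofs.
Section \ref{seProof} proves Theorem \ref{thmain} and ends with the
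counterexample.

\section{Preliminaries}\label{sePre}

All fields in this section have characteristic different from $2$.
We use the basic properties of symbols \cite[Sections 1.1 and 4.7]{GS}.
A cyclic algebra $(K/F,g,c)$ splits if and only if $c$ is a norm from $K$;
the symbol $(\alpha,c)_{3,F}$ is the case $\omega\in F$,
$K=F(\sqrt[3]\alpha)$. The condition $(a,b)_{2,k}=0$ is equivalent to the
isotropy of either of the diagonal forms $\la1,-a,-b\ra$ and
$\la1,-a,-b,ab\ra$.

We say that a list of symbols {\it governs} an extension $M/k$ if $M$ is
$k$-rational when they all vanish, and is not $k$-unirational otherwise.

\subsection{Changes of sign}

A group acts {\it by signs} on $s$ and $t$ if each of its elements sends
$s$ to $\pm s$ and $t$ to $\pm t$.

\begin{lemma}\label{lsign}
Let $\Gamma$ be a finite group of automorphisms of a rational function field
$K(s,t)$ which preserves $K$ and acts by signs on $s,t$.
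Then $K(s,t)^\Gamma$ is $K^\Gamma$-rational.
\end{lemma}

\begin{proof}
Let $N$ be the kernel of the action on $K$. An $N$-invariant function is a
quotient of $N$-invariant polynomials, and these are $K$-linear combinations of
$N$-invariant monomials. The $N$-invariant monomials $s^it^j$ $(i,j\in\bZ)$
form a free abelian group of rank $2$. Replacing $s,t$ by a basis of it,
we may assume that $N=\{1\}$. By Hilbert's Theorem 90, we can then multiply
$s$ and $t$ by elements of $K^\times$ to make them $\Gamma$-invariant.
The fixed field is now $K^\Gamma(s,t)$.
\end{proof}

\subsection{Quadrics and conics}

\begin{lemma}\label{lquad}
{\rm (1)} A homogeneous polynomial over $k$ with a non-trivial zero in a
$k$-unirational field has a non-trivial zero in $k$.\\
{\rm (2)} The function field of the conic $\la1,-a,-b\ra$ is governed by
$(a,b)_{2,k}$.\\
{\rm (3)} For $a,b,f\in k^\times$, the function field of the quadric
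$\la1,-a,-b,f\ra$ is governed by $(a,b)_{2,k(\sqrt{abf})}$.
\end{lemma}

\begin{proof}
(1) We may take the coordinates of the zero in $k[t_1,\ldots,t_m]$.
Among the monomials occurring in them, choose the lexicographically largest.
Its coefficients in the coordinates form a non-trivial zero in $k$.

A smooth quadric of positive dimension with a $k$-point is $k$-rational,
by projection from that point. One without a $k$-point is not $k$-unirational,
by (1). This proves (2).

For (3), put $q=\la1,-a,-b,f\ra$ and $e=abf=\det q$. Over $k(\sqrt e)$ we have
$q\simeq\la1,-a,-b,ab\ra$. So it suffices to show that if $e$ is not a square
and $q$ is anisotropic, then $q$ stays anisotropic over $k(\sqrt e)$.
Otherwise $q(v+\sqrt e\,w)=0$ for some $v,w\in k^4$, not both zero.
Then $v\perp w$ and $q(v)=-e\,q(w)\neq0$. The plane spanned by $v,w$ has
determinant $-e$ modulo squares. Its orthogonal complement has determinant
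$-1$ and is therefore isotropic, a contradiction.
\end{proof}

For an involution $z\mapsto b/z$ we put
\[
z_\pm=\tfrac12(z\pm b/z),\qquad\text{so that}\qquad
z=z_++z_-,\quad z_+^2-z_-^2=b.
\]
The involution fixes $z_+$ and negates $z_-$.

\begin{lemma}\label{lconic}
Let $F(\sqrt a)/F$ be a quadratic extension and $b\in F^\times$.
The $F$-automorphism $\sqrt a\mapsto-\sqrt a$, $z\mapsto b/z$ of
$F(\sqrt a)(z)$ has fixed field
\[
\mathcal{C}_F(a,b):=F(s,t),\qquad s^2-at^2=b.
\]
This field is governed over $F$ by $(a,b)_{2,F}$.
\end{lemma}

\begin{proof}
The elements $s=z_+$ and $t=z_-/\sqrt a$ are fixed, and $F(s,t,\sqrt a)$ is
the whole field. The last assertion is Lemma \ref{lquad} (2).
\end{proof}

\section{Proof of Theorem \ref{thmain}}\label{seProof}

After deriving the normal forms, we show that the symbols in Table \ref{tab2}
govern $L^G$. We will use that
\begin{equation}\label{eqbase}
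L^{G'}=K^{G'}\otimes_kL^G\qquad\text{whenever } H\subset G'\subset G.
\end{equation}
Indeed, the subgroup fixing the compositum $K^{G'}L^G$ is $G'$, and
$[L^{G'}:L^G]=[G:G']=[K^{G'}:k]$.

\subsection{Normal forms}\label{ss31}

Case (1) needs no change. In (3) and (8), take $\tau(x)$ as the new $y$;
in (8) also use that $-I$ commutes with $\tau$. In (5) and (11), take
$\sigma(x)$ as the new $y$. In (11) we then have $\tau:(\ep y,x/\ep)$ and
$\lambda(x)=x/\ep$, so $\lambda^2=1$ gives $\ep=\pm1$.

In (2) and (7), $\lambda(x)=\ep_1x$ with $\ep_1=\pm1$. If $\ep_1=-1$ and
$\lambda\notin H$, multiply $x$ by an $r\in K^\times$ with $r^2\in k$ and
$\lambda(r)=-r$. This makes $\ep_1=1$ and keeps all coefficients in $k$.
In (7), treat $(-\lambda)(y)=\ep_2y$ in the same way.

If $\rho^2\in G$, let $x_1,x_2,x_3$ be $x,\rho^2(x),\rho^4(x)$, and take $x_2$
as the new $y$. Then $c=x_1x_2x_3$ lies in $k^\times$.
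The element $-I$ commutes with $\rho^2$, and $\pm\tau$ invert it.
So those of them that lie in $G$ act by
\[
\tau:x_i\mapsto d\,x_{i'},\qquad -\tau:x_i\mapsto d/x_{i'},\qquad
-I:x_i\mapsto d/x_i,
\]
where $i\mapsto i'$ is the transposition $(12)$ and $d\in k^\times$ depends on
the element but not on $i$. For $\tau$, the equalities $\tau^2=1$ and
$\tau(c)=c$ give $d^2=d^3=1$, so $d=1$. For $-\tau$ or $-I$, the invariance of
$c$ gives $c^2=d^3$, and multiplying every $x_i$ by $d/c$ makes $c=d=1$.
As $\rho=(-I)\rho^{-2}$, this yields (4), (6), (9), (10) and (12).

The generators of $K$ are given by Kummer theory, apart from two points.
In (5)(I) and (11)(I), choose $\alpha\neq0$ with $\sigma^2(\alpha)=-\alpha$,
and with $\lambda(\alpha)=\alpha$ in (11)(I). Put $\beta=\sigma(\alpha)$.
In (11)(I), $\tau=\sigma\lambda$ exchanges $\alpha$ and $\beta$.
The element $\alpha^2$ is fixed by $G\cap V_4^{(1)}$. It is not in $k$, because
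$\beta=\pm\alpha$ would give $\sigma^2(\alpha)=\alpha$. Only the identity fixes
both $\alpha$ and $\beta$, so $K=k(\alpha,\beta)$.
In (9)(I), if $k(\alpha,\omega)\neq F(\omega)$, then $\alpha\in k(\omega)$ and
$F\not\subset k(\omega)$. The first condition makes $K(\omega)/k(\omega)$
abelian, and the second makes its group $S_3$, which is absurd.

\subsection{The case of $G\subset D_4$ and $H=\{1\}$}\label{ss32}

The subgroup $G_0=G\cap V_4^{(1)}$ has index at most $2$ and preserves $K(x)$
and $K(y)$. Put
\[
F=K^{G_0},\qquad M_x=K(x)^{G_0},\qquad M_y=K(y)^{G_0}.
\]
If $L^G$ is $k$-unirational, then $M_x$ and $M_y$ are $F$-unirational by
\eqref{eqbase}. Conversely, suppose that $M_x=F(s)$ and $M_y=F(t)$.
Since $G_0$ is faithful on $K$, we have $K(x)=K(s)$ and $K(y)=K(t)$.
If there is a $g\in G\setminus G_0$, then $g(M_x)=M_y$ and we choose $t=g(s)$.
In either case $G$ acts by signs on the generators $s+t$, $s-t$ of $L$,
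and $L^G$ is $k$-rational by Lemma \ref{lsign}.

Hence symbols governing $M_x$ and $M_y$ over $F$ govern $L^G$ over $k$.
When $G\neq G_0$, it is enough to consider $M_x$. Lemma \ref{lconic} gives
\[
\begin{array}{l|l|l|l}
\text{case}&F&M_x&M_y\\\hline
(1)&k&\mathcal{C}_k(a,b)&\mathcal{C}_k(a,c)\\
(2)&k&k(x)&\mathcal{C}_k(a,b)\\
(7)({\rm I})&k&\mathcal{C}_k(b,c)&\mathcal{C}_k(a,d)\\
(3)&K&F(x)&\\
(5)({\rm I})&k(\alpha^2)&\mathcal{C}_F(\alpha^2,c)&\\
(8)({\rm I})&k(\sqrt a)&\mathcal{C}_F(b,c)&\\
(11)({\rm I}),\ \ep=1&k(\alpha^2)&\mathcal{C}_F(\alpha^2,c)&\\
(11)({\rm I}),\ \ep=-1&k(\alpha^2)&\mathcal{C}_F(\alpha^2,-\beta^2c)&
\end{array}
\]
For (7)(I), note that $K(x)^{\la\lambda\ra}=k(\sqrt b)(x)$ and
$K(y)^{\la-\lambda\ra}=k(\sqrt a)(y)$.
For (11)(I), $\lambda$ sends $(\alpha,\beta,x)$ to $(\alpha,-\beta,\ep x)$.
Thus $K(x)^{\la\lambda\ra}=F(\alpha)(x')$ with $x'=x$ or $\beta x$ according as
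$\ep=1$ or $-1$. Then $-I$ negates $\alpha$ and sends $x'$ to $c/x'$ or
$-\beta^2c/x'$ respectively.

\subsection{The case of $G=V_4^{(1)}$ and $H\neq\{1\}$}\label{ss33}

Form $x_\pm$ and $y_\pm$ for the involutions $x\mapsto c/x$ and $y\mapsto d/y$.

\medskip\noindent
\textbf{Case 1:} $H=\la-I\ra$.
Put $t=x_-/y_-$ and $z=ty_+$. Then
\begin{equation}\label{eqinv}
K(x,y)^{\la-I\ra}=K(x_+,z,t),\qquad x_+^2-z^2+dt^2=c.
\end{equation}
Indeed, these three elements are invariant, and adjoining
$y_-=\sqrt{(z/t)^2-d}$ recovers $x$ and $y$. The relation is
$x_-^2=t^2y_-^2$. Since it reads $(x_++z)(x_+-z)=c-dt^2$, the field
\eqref{eqinv} equals $K(x_++z,t)$. This computation is valid over any field
of characteristic different from $2$.

Now $\lambda$ fixes $x_+$ and negates $\sqrt a$, $z$ and $t$. So
$L^G=k(x_+,z/\sqrt a,t/\sqrt a)$ is the function field of the quadric
$\la1,-a,-c,ad\ra$. By Lemma \ref{lquad} (3) it is governed by
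$(a,c)_{2,k(\sqrt{cd})}=(a,d)_{2,k(\sqrt{cd})}$.

\medskip\noindent
\textbf{Case 2:} $H=\la\lambda\ra$.
Put $x'=x$ if $\ep_1=1$, and $x'=xy_-$ if $\ep_1=-1$. Then $L^H=K(y_+,x')$.
The element $-I$ fixes $y_+$, negates $\sqrt a$, and sends $x'$ to $c/x'$ or
$-c(y_+^2-d)/x'$ respectively. Lemma \ref{lconic} over $k(y_+)$ gives
$L^G=k(y_+,s,t)$ with
\[
s^2-at^2=c\qquad\text{or}\qquad s^2-at^2+cy_+^2-cd=0 .
\]
The first field is $\mathcal{C}_k(a,c)(y_+)$, governed by $(a,c)_{2,k}$.
The second is governed by $(a,-c)_{2,k(\sqrt{ad})}$, by Lemma \ref{lquad} (3).
Exchanging $x$ and $y$ gives the result for $H=\la-\lambda\ra$.

\subsection{The case of $G=C_4$, $V_4^{(2)}$, $D_4$ and $H\neq\{1\}$}
\label{ss34}

Put
\[
P=xy+c,\quad Q=xy-c,\quad R=x+y,\quad S=x-y.
\]
Then $P^2-Q^2=c(R^2-S^2)$. The ratios of $P,Q,R,S$ generate $L$ over $K$,
since $x$ and $y$ equal $c(R\pm S)/(P-Q)$. With $\ep=1$ for $V_4^{(2)}$,
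the images of $(P:Q:R:S)$ under $-I$, $\tau$, $\sigma$ are respectively
\[
(P:-Q:R:-S),\qquad(P:Q:\ep R:-\ep S),\qquad(cR:-cS:P:Q).
\]

The group $V_4^{(2)}$ acts by signs on all the ratios. Its element $\tau$
negates only $S$, and $-\tau$ negates only $Q$. By the quadratic relation,
\[
L^{\la\tau\ra}=K(Q/P,R/P),\qquad L^{\la-\tau\ra}=K(R/P,S/P).
\]
So Lemma \ref{lsign} settles (8)(II) for $H=\la\pm\tau\ra$.

In all remaining cases $-I\in H$. Put $X=P/R$ and $Y=Q/S$. They are fixed by
$-I$, and $L=K(X,Y,S/R)$ with $(S/R)^2=(X^2-c)/(Y^2-c)$. Hence
$L^{\la-I\ra}=K(X,Y)$, and the action on $(X,Y)$ is
\[
\sigma:(c/X,-c/Y),\qquad\tau:(\ep X,-\ep Y).
\]
Now Lemma \ref{lsign} finishes (8)(II), and (5)(II) is an instance of (1).

Let $G=D_4$. Put $e=\ep c$ and exchange $X,Y$ if $\ep=-1$. The action becomes
$\sigma:(e/X,-e/Y)$, $\tau:(X,-Y)$. For $N=\la-I,\tau\ra$ we obtain
$L^N=K^N(X,Z)$, where
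\[
\begin{array}{l|l|l|l}
\text{case}&K^N&Z&\sigma(Z)\\\hline
(11)({\rm II})&k(\sqrt a)&\sqrt b\,Y&-be/Z\\
(11)({\rm III})&k(\sqrt a)&Y^2&e^2/Z\\
(11)({\rm IV})&k&\sqrt a\,Y&\pm ae/Z
\end{array}
\]
In the first two rows, the action of $\sigma$ is an instance of (1). It gives
the symbols $(a,e)_{2,k}$, $(a,-be)_{2,k}$ in the first row, and
$(a,e)_{2,k}$, $(a,e^2)_{2,k}=0$ in the second.
In the last row, the fixed field of $\sigma$ is $k$-rational by the computation
\eqref{eqinv}, applied to $k(X,Z)$.

\subsection{The case of $\rho^2\in G$}\label{ss35}

By Section \ref{ss31}, $L=K(x_1,x_2,x_3)$ with $x_1x_2x_3=c$, and
$g(x_i)=x_{g(i)}^{\chi(g)}$ for a character $\chi:G\to\{\pm1\}$ and an action
of $G$ on $\{1,2,3\}$. If $\chi$ is non-trivial, then $c=1$. Put
\[
z_i=\frac{1+x_i}{1-x_i}\quad\text{if }c=1,\qquad
z_i=x_i\quad\text{if }c\neq1,
\]
and let $e_1,e_2,e_3$ be the elementary symmetric functions of the $z_i$.
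Then $L=K(z_1,z_2,z_3)$, $g(z_i)=\chi(g)z_{g(i)}$, and
\begin{equation}\label{eqrel}
e_2=-1\quad\text{if }c=1,\qquad e_3=c\quad\text{if }c\neq1.
\end{equation}
The first relation is the expansion of $\prod(z_i-1)=\prod(z_i+1)$.

No non-zero homogeneous polynomial over $K$ vanishes at $(z_1,z_2,z_3)$.
Indeed, $L$ is algebraic over $K(z_2/z_1,z_3/z_1)$ by \eqref{eqrel},
so these two ratios are algebraically independent.

\medskip\noindent
\textbf{Case 1:} $\rho^2\in H$.
Define $u,v,w\in L$ by the linear system
\begin{equation}\label{eqsys}
z_iz_{i+1}=uz_i+vz_{i+1}-w\qquad(i\in\bZ/3\bZ).
\end{equation}
Its determinant is $\pm(e_1^2-3e_2)\neq0$. By uniqueness of the solution,
$g$ sends $(u,v,w)$ to $(\chi(g)u,\chi(g)v,w)$ or $(\chi(g)v,\chi(g)u,w)$,
according as it permutes the indices evenly or oddly. In particular,
$\rho^2$ fixes $u,v,w$, and $G$ acts by signs on $u+v$ and $u-v$.
By Lemma \ref{lsign}, $L^G$ is $k$-rational once we show that
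$L^{\la\rho^2\ra}=K(u,v)$.

Multiply the equation for $z_2z_3$ by $z_1$ and substitute the other two:
\[
e_3=uz_1z_2+vz_3z_1-wz_1=(u^2-uv+v^2-w)z_1+uve_1-(u+v)w.
\]
Everything here except $z_1$ is fixed by $\rho^2$, so $w=u^2-uv+v^2$.
Together with the sum of the equations \eqref{eqsys}, this gives
\begin{equation}\label{eqM}
e_2=(u+v)e_1-3(u^2-uv+v^2),\qquad e_3=uve_1-(u^3+v^3).
\end{equation}
Also $z_{i+1}=(uz_i-w)/(z_i-v)$, so $L=K(u,v,z_1)$. Thus $u$ and $v$ are not
both algebraic over $K$. By \eqref{eqrel} and \eqref{eqM}, it follows that
$u+v\neq0$ if $c=1$, and that $uv\neq0$ if $c\neq1$. Solving for $e_1$,
we find $e_1,e_2,e_3\in K(u,v)$. Hence $[L:K(u,v)]\leq3$, as required.

\medskip
From now on $\rho^2\notin H$. The normal subgroups $H$ and $\la\rho^2\ra$ meet
trivially, so they commute. Therefore $H\subset\la\rho\ra$, and then
$H\subset\{\pm I\}$. So the stabilizer $G_1$ of the index $1$ contains $H$,
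and $E=K^{G_1}$ is a cubic extension of $k$. For $\theta\in E$, write
$\theta_1,\theta_2,\theta_3$ for its conjugates
$\theta,\rho^2(\theta),\rho^4(\theta)$. Then $g(\theta_i)=\theta_{g(i)}$.

\medskip\noindent
\textbf{Case 2:} $\rho^2\notin H$ and $c=1$.
Let $\theta,\eta$ be a $k$-basis of the elements of trace zero in $E$. Put
\[
r_i=\theta_iz_i,\qquad s=\sum_i\theta_ir_i,\qquad t=\sum_i\eta_ir_i.
\]
Each $g\in G$ multiplies $s$ and $t$ by $\chi(g)$. Since $E/k$ is separable,
the vectors $(\theta_i)$ and $(\eta_i)$ are independent over $K$. So they span
the plane of vectors in $K^3$ with sum zero, and $r_1-r_3$, $r_2-r_3$ lie in
$Ks+Kt$. Multiplying $e_2=-1$ by $\theta_1\theta_2\theta_3$ and using
$\theta_1+\theta_2+\theta_3=0$, we get
\[
-\theta_1\theta_2\theta_3=\theta_3r_1r_2+\theta_1r_2r_3+\theta_2r_3r_1
=\theta_3(r_1-r_3)(r_2-r_3)-sr_3 .
\]
As $s\neq0$, this gives $r_3\in K(s,t)$. Hence $L=K(s,t)$, and $L^G$ is
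$k$-rational by Lemma \ref{lsign}.

Cases 1 and 2 prove (6), (9)(II), (10) and (12).

\medskip\noindent
\textbf{Case 3:} (4) and (9)(I), with $c$ arbitrary.
Here $G$ permutes the $x_i$. If $c=N_{E/k}(\gamma)$, then it permutes the
$x_i/\gamma_i$, whose product is $1$. So $L^G$ is $k$-rational by Case 2.

Conversely, $x_1\in L^{G_1}=E\otimes_kL^G$ has norm $c$ over $L^G$.
If $L^G$ is $k$-unirational, Lemma \ref{lquad} (1) gives a non-trivial zero
$(\xi,T)\in E\times k$ of the cubic form $N_{E/k}(\xi)-cT^3$.
Since $E$ is a field, $T\neq0$, and $c$ is a norm from $E$.

It remains to express this condition by the symbol. The degree
$m=[F(\omega):k]$ divides $4$, so $K(\omega)=E\otimes_kF(\omega)$.
If $c$ is a norm for $E/k$, it is therefore a norm for $K(\omega)/F(\omega)$.
If $c$ is a norm for $K(\omega)/F(\omega)$, then $c^m$ is a norm for $E/k$,
by transitivity of norms. So is $c^3$, and hence so is $c$.
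Thus $(\alpha,c)_{3,F(\omega)}$ governs $L^G$.

\subsection{The Brauer group}\label{ss36}

Suppose that $L^G$ is not $k$-rational. We have shown that it is not
$k$-unirational and that some symbol over a finite extension of $k$ is
non-zero. By Wedderburn's theorem, $k$ is infinite.

A symbol of degree $2$ in Table \ref{tab2} is defined over $k$ or over a
quadratic extension $k'$. Shapiro's lemma, applied to
$0\to\bZ/2\to(\bZ/2)[{\rm Gal}(k'/k)]\to\bZ/2\to0$, gives an exact sequence
\[
\Br(k)[2]\longrightarrow\Br(k')[2]\longrightarrow\Br(k)[2].
\]
So if such a symbol is non-zero, then $\Br(k)\neq0$.

In (4) and (9)(I), $c$ is not a norm for $K(\omega)/F(\omega)$, hence not for
$K/F$. So the cyclic algebra $(K/F,\rho^2,c)$ is non-zero in $\Br(F)$.
In (4) we have $F=k$. This completes the proof of Theorem \ref{thmain}.\qed

\begin{example}\label{ex}
We construct a non-rational instance of (9)(I) with $\Br(k)=0$. It is a variant
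of M.~Auslander's example \cite[Chapter II, 3.1, Exercise 1]{Se2}.

Let $K_1$ be the splitting field of $X^3+sX+s$ over $\mathbb{C}(s)$; its Galois
group is $S_3$. By Zorn's lemma, there is an algebraic extension $k_0$ of
$\mathbb{C}(s)$ which is maximal among those linearly disjoint from $K_1$.
Tsen's theorem gives $\Br(k_0)=0$. Since $S_3$ has no quotient of order $3$,
maximality implies that $k_0$ has no cyclic cubic extension. Put
\[
k=\bigcup_{3\nmid n}k_0((t^{1/n})),\qquad K=K_1k,\qquad c=t.
\]
Then $K/k$ is an $S_3$-extension.

Witt's theorem \cite[Chapter XII, Section 3, Theorem 2]{Se1} states that, for a
perfect field $k_0$, each class in $\Br(k_0((T)))$ is the sum of a class from
$\Br(k_0)$ and a cyclic class $(\psi,T)$, where $\psi$ is a character of the
absolute Galois group of $k_0$. Here the order $m$ of $\psi$ is prime to $3$.
Each $T=t^{1/n}$ with $3\nmid n$ is therefore an $m$-th power in $k$, and
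$(\psi,T)$ vanishes over $k$. Hence $\Br(k)=0$.

The cubic field $E$ is obtained from $k$ by extending the constants $k_0$.
So the $t$-adic order of a norm from $E$ lies in $3\bZ_{(3)}$, and $t$ is not a
norm. By Case 3 of Section \ref{ss35}, $L^G$ is not $k$-unirational.
\end{example}

\end{document}
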